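\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\F}{\mathscr F}
\newcommand{\N}{\mathscr N}
\newcommand{\Sch}{\mathscr S}
\newcommand{\W}{\mathscr W}
\newcommand{\X}{\mathscr X}
\newcommand{\R}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\Om}{{\bf \Omega}}
\newcommand{\J}{{\bf J}}
\newcommand{\I}{{\bf I}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Wigner Measures with Prescribed Commutation Relations]
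{Wigner Measures with Prescribed Commutation Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the set of all constant commutation relations for which a given phase-space function is a state. We prove that, in any dimension, a set of skew-symmetric matrices arises in this way if and only if it is compact and symmetric about the origin. This determines all the intersections among the state spaces of an arbitrary family of classical, quantum and noncommutative theories. It also shows that every compact symmetric subset of the line is a Narcowich-Wigner spectrum. Moreover, we compute the set exactly for every pure state, thereby extending Hudson's theorem to arbitrary skew-symmetric forms.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the way in which the set of phase-space quasi-distributions depends on the commutation relations
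\begin{equation}
\left[\hat z_{\alpha},\hat z_{\beta}\right]=i\omega_{\alpha\beta},\qquad \alpha,\beta=1,\cdots,2d.
\label{CCR}
\end{equation}
Each real skew-symmetric matrix $\Om=(\omega_{\alpha\beta})$ defines a theory, whose states form a set $\F^{\Om}$ of functions on $\R^{2d}$. For $\Om=0$ these are the Liouville measures, and for the standard symplectic matrix $\J$ they are the Wigner measures. For the extended Heisenberg algebras of noncommutative quantum mechanics they are the noncommutative Wigner measures (NCWMs) of \cite{BBDP,BDP}. All these sets lie in one function space, so one may ask which theories can share a state that the others reject.

Bastos, Dias and Prata answered this question for three theories in dimension $d=2$. They showed that the seven regions formed by the Liouville measures, the Wigner measures and the NCWMs are all non-empty \cite[Lemma 4.14]{BDP}. Dias and Prata \cite{DP18} later extended the comparison to every $d$ and to two arbitrary non-degenerate forms $\Om_2\neq\pm\Om_1$. The general question is to describe the sets
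$$
\W(f)=\left\{\Om:\ f\in\F^{\Om}\right\}.
$$
The intersection of $\W(f)$ with the line $\R\J$ is the Narcowich-Wigner (NW) spectrum \cite{Narcowich}, which has recently found use in entanglement detection \cite{Frigerio}. It is known to be compact and symmetric, and it was computed for pure states in \cite{DP09}. Br\"ocker and Werner \cite{BW} computed it for a low-dimensional family of mixed states, where they found spectra with gaps and a countably infinite spectrum. To our knowledge the possible NW spectra have not been characterized, even for $d=1$.

We solve the general problem. Theorem \ref{main} states that {\it the sets $\W(f)$ are exactly the compact sets $K$ with $K=-K$}. In addition, among the Schwartz functions which are states for all $\Om\in K$, a generic one is a state for no other form. The seven regions of \cite{BDP,DP18} are thus replaced by all the regions determined by an arbitrary family of forms, finite or infinite, degenerate or not (Corollary \ref{venn}). Uncertainty relations cannot give such a result, because they impose convex conditions on $\Om$, whereas $K$ may be a sphere around an excluded form. We use instead the familiar interference fringes of a superposition of two distant wave packets. The wave vector of the fringes is tied to the separation of the packets by $\Om$, and a large family of fringes can be tuned to a single pair $\pm\Om_0$.

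Pure states, on the other hand, are rigid. Theorem \ref{pure} states that the only admissible changes of the commutation relations are to reverse their sign on some tensor factors of the state, and to deform them on a Gaussian factor within the limits of the uncertainty principle. This contains Hudson's theorem \cite{Hudson,Soto} and the result of \cite{DP09}. It also implies that the Wigner measure of a pure state is never a NCWM for a non-trivial extended Heisenberg algebra.

The paper is arranged as follows. Section 2 fixes the notation and reviews the earlier results. In section 3 we set up the Weyl-Wigner calculus for all forms at once, and (i) express membership in $\W(f)$ as an operator inequality; (ii) show that $\W(f)$ is compact and symmetric; (iii) derive a differential inequality for the Husimi function. In section 4 we (i) compute $\W(f)$ for pure states; (ii) separate one form from a compact set of others; (iii) construct functions with prescribed $\W(f)$. A normal form for pairs of skew-symmetric matrices is proved in the Appendix.

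\section{Wigner measures and the KLM conditions}

We collect here the standard material that we shall need; see \cite{BDP,DP18,Folland} for details. Throughout, $d\ge1$, $n=2d$ and $z=(q,p)\in\R^n$. Planck's constant is absorbed in $\Om$. We write $\A$ for the space of real skew-symmetric $n\times n$ matrices with the operator norm, and we identify $\Om\in\A$ with the bilinear form $a^T\Om b$. A set $K\subset\A$ is {\it symmetric} if $K=-K$. For a real $d\times d$ matrix ${\bf B}$ we put
\begin{equation}
\Om_{\bf B}=\begin{pmatrix}0&{\bf B}\\-{\bf B}^T&0\end{pmatrix},\qquad \J=\Om_{\I}.
\end{equation}
The Schwartz space on $\R^n$ is $\Sch$ and convolution is denoted by $\natural$. We also write
$$
e_a(z)=e^{ia\cdot z},\qquad(\tau_xf)(z)=f(z-x),\qquad\tilde f(a)=\int_{\R^n}f(z)e_a(z)\,dz .
$$
Let $\N$ be the set of real $f\in L^2(\R^n)$ whose Fourier transform $\tilde f$ is continuous and satisfies $\tilde f(0)=1$.

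\begin{definition}
Let $\Om\in\A$. A continuous function $\tilde f$ is of {\it $\Om$-positive type} if the matrix
\begin{equation}
M_{jk}=\tilde f(a_j-a_k)\exp\left(\tfrac i2a_j^T\Om a_k\right)
\label{KLM}
\end{equation}
is non-negative for every finite family of points $a_j$. The set of $f\in\N$ with this property is $\F^{\Om}$. The {\it full spectrum} of $f\in\N$ is $\W(f)=\{\Om\in\A: f\in\F^{\Om}\}$, and its {\it NW spectrum} is $\{t\in\R: t\J\in\W(f)\}$.
\end{definition}

By Bochner's theorem, $\F^0$ consists of the square integrable Liouville measures. By the theorem of Kastler, Loupias and Miracle-Sole (KLM) \cite{Kastler,Loupias}, $\F^{\J}$ consists of the Wigner measures of density matrices on $L^2(\R^d)$. For an invertible matrix ${\bf S}$, the function $f_{\bf S}(z)=|\det{\bf S}|^{-1}f({\bf S}^{-1}z)$ satisfies
\begin{equation}
\tilde f_{\bf S}(a)=\tilde f({\bf S}^Ta),\qquad\W(f_{\bf S})={\bf S}\,\W(f)\,{\bf S}^T.
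\label{cov}
\end{equation}
Every invertible $\Om\in\A$ can be written as ${\bf S}\J{\bf S}^T$, and then $\F^{\Om}=\{f_{\bf S}:f\in\F^{\J}\}$. These are the NCWMs of \cite{BDP}. We call $f_{\bf S}$ {\it pure for $\Om$} if $f$ is the Wigner measure of a pure state. The usual purity criterion shows that, for $\Om$ invertible and $f\in\F^{\Om}$,
\begin{equation}
f\text{ is pure for }\Om\iff(2\pi)^d\sqrt{\det\Om}\int_{\R^n}f(z)^2\,dz=1.
\label{purity}
\end{equation}

The Wigner measure $f_\psi$ of a unit vector $\psi\in L^2(\R^d)$ is given by
\begin{equation}
\tilde f_\psi(\xi,y)=\int_{\R^d}e^{i\xi\cdot x}\psi\left(x+\tfrac y2\right)\overline{\psi\left(x-\tfrac y2\right)}\,dx.
\label{char}
\end{equation}
Let $G(z)=e^{-|z|^2}$. The Husimi function $f_\psi\natural G$ is integrable and has the form
\begin{equation}
(f_\psi\natural G)(q,p)=e^{-(|q|^2+|p|^2)/2}\,|F(q-ip)|^2,
\label{husimi}
\end{equation}
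where $F\not\equiv0$ is entire on $\CO^d$. Up to a constant factor, $F$ is the Bargmann transform $\int\psi(x)\exp\left(-\frac12|x|^2+x\cdot\zeta-\frac14\zeta\cdot\zeta\right)dx$; see \cite[Chapter 1]{Folland}.

We shall often use Schur's theorem, by which the entrywise product of non-negative matrices is non-negative. It yields the well known criterion for Gaussians \cite{Narcowich,BDP}. We include the proof because we allow degenerate forms.

\begin{lemma}\label{gauss}
Let ${\bf \Sigma}$ be real and symmetric, and let $z_0$ be real. The function
\begin{equation}
\tilde f(a)=\exp\left(iz_0\cdot a-\tfrac12a^T{\bf \Sigma}a\right)
\label{gaussian}
\end{equation}
is of $\Om$-positive type iff ${\bf \Sigma}+\frac i2\Om\ge0$.
\end{lemma}

\begin{proof}
The matrix (\ref{KLM}) is congruent, through an invertible diagonal matrix, to the one with entries $\exp\left(a_j^T({\bf \Sigma}+\frac i2\Om)a_k\right)$. Sufficiency follows from the exponential series and Schur's theorem. For necessity, take as points the origin and $t$ times the basis vectors, test on coefficients with zero sum, divide by $t^2$ and let $t\to0$.
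\end{proof}

The two results that we shall generalize are the following. Neither is used in our proofs.

\begin{theorem}\label{old1}{\bf (Bastos, Dias, Prata \cite{BDP})}
Let $d=2$, and let $\Om$ correspond to $[\hat q_j,\hat p_k]=i\delta_{jk}$, $[\hat q_1,\hat q_2]=i\theta$, $[\hat p_1,\hat p_2]=i\eta$, with $\theta,\eta>0$ and $\theta\eta<1$. For each non-empty subfamily of $\{\F^0,\F^{\J},\F^{\Om}\}$ there is a function which belongs to the members of that subfamily and not to the others.
\end{theorem}

\begin{theorem}\label{old2}{\bf (Dias, Prata \cite{DP09})}
The NW spectrum of $f_\psi$ is $[-1,1]$ when $\psi$ is Gaussian, and $\{-1,1\}$ otherwise.
\end{theorem}

\section{Weyl-Wigner formulation for an arbitrary skew-symmetric form}

In order to compare different forms, we represent all the $\star$-products on the single Hilbert space $L^2(\R^n)$, as in \cite{Rieffel}. Let $\B$ be the space of functions $h=\int e_a\,d\mu(a)$, where $\mu$ is a finite complex measure, and let $\|h\|_{\B}$ be the total variation of $\mu$. This space contains $\Sch$ and the constants. The product $\star=\star_{\Om}$ is defined on $\B$ by integrating the rule
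\begin{equation}
e_a\star e_b=e^{-\frac i2a^T\Om b}\,e_{a+b}.
\label{star}
\end{equation}
It is associative, and the translations $\tau_x$ are isometric automorphisms. From (\ref{star}) we get
\begin{equation}
e_a\,h=e_a\star(\tau_{\Om a/2}h)=(\tau_{-\Om a/2}h)\star e_a .
\label{shift}
\end{equation}
For $u=\int\check u(a)e_a\,da\in\Sch$ we have
\begin{equation}
u\star\overline u=\iint\check u(a)\overline{\check u(b)}\,e^{\frac i2a^T\Om b}\,e_{a-b}\,da\,db.
\label{square}
\end{equation}
Differentiation under the integral sign on the Fourier side shows that $u\star_{\Om}\overline u$ stays in a bounded subset of $\Sch$ when $\Om$ stays in a bounded subset of $\A$.

By (\ref{shift}), the maps $U_{\Om}(a)u=e_a\star u$ extend to unitary operators on $L^2(\R^n)$. Set $L_{\Om}(h)=\int U_{\Om}(a)\,d\mu(a)$, so that $L_{\Om}(h)u=h\star u$ for $u\in\Sch$. Then
\begin{equation}
\begin{array}{ll}
L_{\Om}(h\star h')=L_{\Om}(h)L_{\Om}(h'),\qquad&L_{\Om}(\overline h)=L_{\Om}(h)^{\dagger},\\[1mm]
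L_{\Om}(\tau_xh)=\tau_xL_{\Om}(h)\tau_{-x},&\|L_{\Om}(h)\|\le\|h\|_{\B}.
\end{array}
\label{rep}
\end{equation}

\begin{definition}
A real function $h\in\B$ is {\it $\Om$-positive} if $L_{\Om}(h)\ge0$.
\end{definition}

By (\ref{rep}), $\Om$-positivity is preserved by translations, by convolution with a probability measure, and by the maps $h\mapsto\overline\chi\star h\star\chi$ with $\chi\in\B$.

\begin{lemma}\label{equiv}
For $h\in\B$ and $u\in\Sch$,
\begin{equation}
(u,L_{\Om}(h)u)=\int_{\R^n}h\,(u\star\overline u)\,dz.
\label{form}
\end{equation}
A real $h\in\Sch$ is $\Om$-positive iff $\tilde h$ is of $\Om$-positive type. In that case $\int fh\,dz\ge0$ for every $f\in\F^{\Om}$.
\end{lemma}

\begin{proof}
For $h=e_c$, both sides of (\ref{form}) equal $(2\pi)^n\int\check u(a)\overline{\check u(a+c)}e^{\frac i2a^T\Om c}da$. Integration in $c$ gives the general case. If $h\in\Sch$, then by (\ref{square}) the right-hand side is
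$$
\iint\check u(a)\overline{\check u(b)}\,\tilde h(a-b)e^{\frac i2a^T\Om b}\,da\,db .
$$
The equivalence follows by taking Riemann sums in one direction, and by letting $\check u$ tend to a finite combination of Dirac measures in the other. Finally, multiply the matrix (\ref{KLM}) of $f$ entrywise by the complex conjugate of that of $h$. This shows that the continuous integrable function $\tilde f\,\overline{\tilde h}$ is of $0$-positive type. Its integral, which is $(2\pi)^n\int fh\,dz$, is then non-negative by Bochner's theorem.
\end{proof}

The next lemma extends two known properties of the NW spectrum (see e.g. \cite{Frigerio}).

\begin{lemma}\label{compact}
For every $f\in\N$, the set $\W(f)$ is compact and symmetric.
\end{lemma}

\begin{proof}
The entries (\ref{KLM}) are continuous in $\Om$, so $\W(f)$ is closed. Since $\tilde f(-a)=\overline{\tilde f(a)}$, the complex conjugate of (\ref{KLM}) is the corresponding matrix for $-\Om$ and the points $-a_j$. This gives the symmetry.

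Choose $\delta>0$ such that $|\tilde f(a)-1|<\frac12$ for $|a|\le2\delta$. If $\|\Om\|\ge2\pi/\delta^2$, there are $a,b$ of length at most $\delta$ with $a^T\Om b=2\pi$. With the points $0,a,b$ and the coefficients $-1,1,1$, the quadratic form of (\ref{KLM}) equals
$$
3-2\re\left(\tilde f(a)+\tilde f(b)+\tilde f(a-b)\right)<0.
$$
Hence $\W(f)$ is bounded.
\end{proof}

We close the section with a local consequence of positivity. For $\Om=\J$ it reduces to the known logarithmic subharmonicity of Husimi functions; see \cite{VHC} and the references given there.

\begin{proposition}\label{hessian}
Let $\|\Om\|\le1$, $f\in\F^{\Om}$ and $Q=f\natural G$. On the set where $Q>0$, the Hessian of $\Phi(w)=\log Q(w)+\frac12|w|^2$ satisfies
\begin{equation}
(\I-i\Om)\,\Phi''\,(\I-i\Om)+\I+\Om^2\ge0 .
\label{hess}
\end{equation}
\end{proposition}

\begin{proof}
Translating $f$ leaves $\W(f)$ unchanged and translates $\Phi''$. We may therefore work at $w=0$, assuming $Q(0)>0$. Differentiation of (\ref{shift}) at $a=0$ gives the products of $u\in\Sch$ with linear functions:
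$$
(a\cdot z)\star u=(a\cdot z)u+\tfrac i2a^T\Om\nabla u,\qquad u\star(a\cdot z)=(a\cdot z)u-\tfrac i2a^T\Om\nabla u .
$$
Let $\ell(z)=c+a\cdot z$, with $c\in\CO$ and $a\in\CO^n$, and put $b=(\I-i\Om)a$. Then $G\star\ell=(c+b\cdot z)G$ and
\begin{equation}
\overline\ell\star G\star\ell=\left(|c+b\cdot z|^2+\tfrac i2a^{\dagger}\Om b\right)G.
\label{test}
\end{equation}
By Lemmata \ref{gauss} and \ref{equiv}, $G$ is $\Om$-positive. So is the real Schwartz function (\ref{test}), because $(u,\overline\ell\star G\star\ell\star u)=(\ell\star u,G\star\ell\star u)$. Its integral against $f$ is thus non-negative.

Under the normalized signed measure $fG\,dz/Q(0)$, the variable $z$ has mean $z_0=\frac12\nabla\log Q(0)$ and covariance matrix
$$
\tfrac14\left((\log Q)''(0)+2\I\right)=\tfrac14\left(\Phi''(0)+\I\right).
$$
The choice $c=-b\cdot z_0$ therefore gives $b^{\dagger}(\Phi''+\I)b+2ia^{\dagger}\Om b\ge0$. This is (\ref{hess}), since $\I-i\Om$ is hermitian and $(\I-i\Om)^2+2i\Om(\I-i\Om)=\I+\Om^2$.
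\end{proof}

\section{Properties of the full spectrum in arbitrary dimension}

We treat pure states first. Subsections 4.2 and 4.3 deal with general states and do not depend on subsection 4.1.

\subsection{The spectrum of a pure state}

Our first task is to reach the situation $\|\Om\|\le1$ of Proposition \ref{hessian}. A matrix ${\bf B}$ is {\it power bounded} if $\sup_{k\ge0}\|{\bf B}^k\|<\infty$. Equivalently, its eigenvalues lie in the closed unit disc and those of modulus one are semisimple.

\begin{lemma}\label{power}
If $\Om_{\bf B}\in\W(f_\psi)$, then ${\bf B}$ is power bounded.
\end{lemma}

\begin{proof}
Fix $y\in\R^d$. Consider the form $\sum c_j\overline{c_k}M_{jk}$ for a family of points made of two groups: points $(\xi_j,0)$ with coefficients $c_j$, and points $(\xi_j',y)$ with coefficients $c_j'$. Put
$$
u(x)=\sum_jc_je^{i\xi_j\cdot(x+{\bf B}y/2)},\qquad v(x)=\sum_jc_j'e^{i\xi_j'\cdot x}.
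$$
By (\ref{char}), the non-negativity of this form reads
\begin{multline*}
\int_{\R^d}\Big(|u(x)|^2\left|\psi\left(x+\tfrac{{\bf B}y}2\right)\right|^2+|v(x)|^2\left|\psi\left(x-\tfrac{{\bf B}y}2\right)\right|^2\\
+2\re\left[\overline{u(x)}v(x)\,\psi\left(x+\tfrac y2\right)\overline{\psi\left(x-\tfrac y2\right)}\right]\Big)dx\ge0 .
\end{multline*}
Here $u$ and $v$ are arbitrary trigonometric polynomials, and these are dense in $L^2$ of any finite measure. The inequality thus persists when $u$ and $v$ are constant multiples of the indicator of a measurable set. Consequently the $2\times2$ hermitian form under the integral is non-negative for almost every $x$. Its determinant gives
$$
\left|\psi\left(x+\tfrac y2\right)\psi\left(x-\tfrac y2\right)\right|\le\left|\psi\left(x+\tfrac{{\bf B}y}2\right)\psi\left(x-\tfrac{{\bf B}y}2\right)\right| .
$$
Let $\Gamma(y)$ be the integral in $x$ of the left-hand side. We have shown that $\Gamma(y)\le\Gamma({\bf B}y)$. Being the autocorrelation of $|\psi|\in L^2$, the function $\Gamma$ is continuous, vanishes at infinity and satisfies $\Gamma(0)=1$. So $\{\Gamma\ge\frac12\}$ is a compact neighbourhood of the origin which ${\bf B}$ maps into itself.
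\end{proof}

\begin{definition}
We say that $\tilde f$ {\it splits} along a direct sum $E_1\oplus\cdots\oplus E_k$ of subspaces of $\R^n$ if $\tilde f(a_1+\cdots+a_k)=\tilde f(a_1)\cdots\tilde f(a_k)$ for all $a_j\in E_j$. We say that $\tilde f$ is {\it Gaussian on} a subspace if its restriction to that subspace has the form (\ref{gaussian}).
\end{definition}

As in Hudson's argument \cite{Hudson}, we now exploit the analyticity of the Bargmann transform. Here, however, the transform may have zeros.

\begin{proposition}\label{split}
Let $f$ be pure for the invertible form $\Om'$, let $\Om\in\W(f)$, and put ${\bf A}=\Om'^{-1}\Om$. Then ${\bf A}$ is power bounded, and
\begin{equation}
\R^n=E_+\oplus E_-\oplus E_0,\qquad E_\pm=\ker({\bf A}\mp\I),\qquad E_0=\Ran({\bf A}^2-\I).
\label{dec}
\end{equation}
This decomposition is orthogonal for both forms, $\tilde f$ splits along it, and $\tilde f$ is Gaussian on $E_0$.
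\end{proposition}

\begin{proof}
The statement is invariant under the changes of variables (\ref{cov}), which replace ${\bf A}$ by $({\bf S}^T)^{-1}{\bf A}{\bf S}^T$. By Lemma \ref{normal} we may thus assume that $\Om'=\J$, $f=f_\psi$ and $\Om=\Om_{\bf B}$. Then ${\bf A}=\diag({\bf B}^T,{\bf B})$ is power bounded, by Lemma \ref{power}. The symplectic matrix ${\bf S}=\diag({\bf T},({\bf T}^T)^{-1})$ replaces ${\bf B}$ by ${\bf T}{\bf B}{\bf T}^{-1}$. Using the real Jordan form, with the nilpotent parts scaled down, we can arrange that
$$
{\bf B}=\I_{d_+}\oplus(-\I_{d_-})\oplus{\bf B}_0,\qquad\|{\bf B}_0\|\le1,
$$
where $\pm1$ are not eigenvalues of ${\bf B}_0$. Some of the blocks may be absent. The subspaces (\ref{dec}) are the phase spaces of the three blocks, so they are orthogonal for both forms. We label the components of vectors and matrices by $+,-,0$ accordingly.

Since $\|\Om\|\le1$, Proposition \ref{hessian} applies. By (\ref{husimi}), $\Phi(w)=\log|F({\bf P}w)|^2$ with ${\bf P}=(\I,\,-i\I)$. Let ${\bf H}(\zeta)$ be the symmetric matrix of second derivatives of $\log F$. It is single valued and holomorphic on the connected open set $\{F\ne0\}$, and
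$$
\Phi''={\bf P}^T{\bf H}{\bf P}+\overline{{\bf P}^T{\bf H}{\bf P}}.
$$
Introduce the $d\times n$ matrices
\begin{align*}
{\bf X}&={\bf P}(\I-i\Om)=\left(\I+{\bf B}^T,\ -i(\I+{\bf B})\right),\\
{\bf Y}&=\overline{\bf P}(\I-i\Om)=\left(\I-{\bf B}^T,\ i(\I-{\bf B})\right).
\end{align*}
Then (\ref{hess}) becomes
\begin{equation}
2\re\left[({\bf Y}a)^{\dagger}{\bf H}(\zeta){\bf X}a\right]+a^{\dagger}(\I+\Om^2)a\ge0,\qquad a\in\CO^n,\quad F(\zeta)\ne0 .
\label{key}
\end{equation}
The matrices ${\bf X}$, ${\bf Y}$ and $\I+\Om^2$ respect the three blocks. The matrix ${\bf X}$ vanishes on the block $-$ and is surjective on the other two. The matrix ${\bf Y}$ vanishes on the block $+$ and is surjective on the other two. Finally, $\I+\Om^2$ vanishes on both blocks $\pm$.

It follows that the left-hand side of (\ref{key}) is a real affine function of $a_+$ when $a_-$ and $a_0$ are fixed. A non-negative affine function is constant, so ${\bf H}_{-+}=0$ and ${\bf H}_{0+}=0$. The same argument with $a_-$ gives ${\bf H}_{-0}=0$.

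Next fix $a$ in the block $0$. By (\ref{key}), the holomorphic function $\exp\left(-({\bf Y}a)^{\dagger}{\bf H}(\zeta){\bf X}a\right)$ is bounded on $\{F\ne0\}$. Riemann's extension theorem and Liouville's theorem show that it is constant. By connectedness, $({\bf Y}a)^{\dagger}{\bf H}(\zeta){\bf X}a$ does not depend on $\zeta$. Polarization in $a$ and the surjectivity of ${\bf X}$ and ${\bf Y}$ then show that ${\bf H}_{00}$ is constant.

On a polydisc where $F\ne0$, the function $\log F$ is therefore the sum of a function of $\zeta_+$, a function of $\zeta_-$ and a polynomial in $\zeta_0$ of degree at most two. If $\zeta'$ is the centre of the polydisc, this means that
$$
F(\zeta)=F(\zeta_+,\zeta_-',\zeta_0')\,F(\zeta_+',\zeta_-,\zeta_0')\,e^{\kappa(\zeta_0)}
$$
for a polynomial $\kappa$ of degree at most two. Both sides are entire, so the identity holds on $\CO^d$. By (\ref{husimi}), $Q=f\natural G$ is a product $Q_+(w_+)Q_-(w_-)Q_0(w_0)$ of non-negative functions, and $Q_0$ is the exponential of a real polynomial of degree at most two. Since $Q$ is integrable and non-zero, each factor is integrable and $Q_0$ is a Gaussian. Hence $\tilde f=\tilde Q/\tilde G$ splits along (\ref{dec}) and is Gaussian on $E_0$.
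\end{proof}

Let $f=f_\psi$. Split $\tilde f$ along $\J$-orthogonal decompositions for as long as this is possible, and then merge the summands on which it is Gaussian. The outcome is a $\J$-orthogonal decomposition
\begin{equation}
\R^n=V_1\oplus\cdots\oplus V_r\oplus V_G
\label{prime}
\end{equation}
with the following properties: $\tilde f$ splits along it; $\tilde f$ is Gaussian on $V_G$, with some covariance form ${\bf \Sigma}$; and on each $V_j$ it is neither Gaussian nor split along a non-trivial $\J$-orthogonal decomposition. We allow $r=0$ or $V_G=\{0\}$. In operator language, (\ref{prime}) writes a metaplectic image of $\psi$ as the tensor product of a Gaussian and $r$ indecomposable non-Gaussian states. Let $\J_j$ be the restriction of the form $\J$ to $V_j$.

\begin{theorem}\label{pure}{\bf (Hudson's theorem for arbitrary forms)}
For every unit vector $\psi\in L^2(\R^d)$ and every decomposition (\ref{prime}) with the above properties,
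\begin{equation}
\W(f_\psi)=\left\{\epsilon_1\J_1\oplus\cdots\oplus\epsilon_r\J_r\oplus\Om_G:\ \epsilon_j=\pm1,\ \ {\bf \Sigma}+\tfrac i2\Om_G\ge0\right\},
\label{purespec}
\end{equation}
where $\Om_G$ denotes a real skew-symmetric form on $V_G$.
\end{theorem}

\begin{proof}
The restriction of $\tilde f$ to $V_j$ is of $\J_j$-positive type. By the symmetry argument of Lemma \ref{compact}, it is also of $(-\J_j)$-positive type. For a direct sum of forms on the summands of (\ref{prime}), the matrix (\ref{KLM}) is the entrywise product of the matrices of the summands. Schur's theorem and Lemma \ref{gauss} thus show that the right-hand side of (\ref{purespec}) is contained in $\W(f)$.

For the converse we first prove a claim: {\it if $\tilde f$ splits along a $\J$-orthogonal decomposition $\R^n=U\oplus U'$, then each $V_j$ lies in $U$ or in $U'$.}

Let ${\bf R}$ equal $\I$ on $U$ and $-\I$ on $U'$. Let ${\bf R}_j$ equal $\I$ on $V_j$ and $-\I$ on the other summands of (\ref{prime}). The forms $\J{\bf R}$ and $\J{\bf R}_j$ are skew-symmetric, and they belong to $\W(f)$ by the argument just given. By (\ref{purity}), $f$ is pure for $\J{\bf R}_j$. We apply Proposition \ref{split} with $\Om'=\J{\bf R}_j$ and $\Om=\J{\bf R}$, so that ${\bf A}={\bf R}_j{\bf R}$, and we call the resulting subspaces $D_+,D_-,D_0$. Since ${\bf R}_j{\bf A}{\bf R}_j={\bf A}^{-1}$, each of them is invariant under ${\bf R}_j$. Hence
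$$
V_j=(V_j\cap D_+)\oplus(V_j\cap D_-)\oplus(V_j\cap D_0).
$$
The function $\tilde f$ splits along this sum. The sum is orthogonal for $\J{\bf R}_j$, which agrees with $\J$ on $V_j$. So only one summand is non-zero. It is not the last one, as $\tilde f$ is not Gaussian on $V_j$. On $D_\pm$ we have ${\bf R}=\pm{\bf R}_j$. Thus ${\bf R}=\pm\I$ on $V_j$, which proves the claim.

Now let $\Om\in\W(f)$, and let $E_+,E_-,E_0$ be given by Proposition \ref{split} with $\Om'=\J$. Applying the claim to $U=E_+$ and to $U=E_-$, we find that each $V_j$ lies in one of these three subspaces. Again it cannot lie in $E_0$. Therefore $\Om v=\epsilon_j\J v$ for all $v\in V_j$, with $\epsilon_j=\pm1$. This shows that (\ref{prime}) is $\Om$-orthogonal and that $\Om$ restricts to $\epsilon_j\J_j$ on $V_j$. The condition on $\Om_G$ follows from Lemma \ref{gauss}, by taking all the points of (\ref{KLM}) in $V_G$.
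\end{proof}

\begin{remark}
The set (\ref{purespec}) consists of $2^r$ disjoint translates of one convex set. It contains $0$ iff $r=0$, which is Hudson's theorem, and its intersection with $\R\J$ gives Theorem \ref{old2}. Reversing the form on a subsystem amounts to partial transposition \cite{Simon}, so (\ref{purespec}) also contains the fact that a pure state with positive partial transpose is a product. The claim in the proof is akin to the quantum Darmois-Skitovich theorems of \cite{Cuesta,ZZ}.
\end{remark}

\begin{corollary}
Let $\Om=\left(\begin{smallmatrix}{\bf \Theta}&\I\\-\I&{\bf N}\end{smallmatrix}\right)$, where ${\bf \Theta}$ and ${\bf N}$ are skew-symmetric and not both zero. Then every function in $\F^{\J}\cap\F^{\Om}$ is the Wigner measure of a mixed state.
\end{corollary}

\begin{proof}
Suppose that $f_\psi\in\F^{\Om}$. Then $\J^{-1}\Om$ is power bounded by Proposition \ref{split}, and its trace is $n$. So all its eigenvalues equal $1$ and are semisimple, which forces $\Om=\J$.
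\end{proof}

\subsection{Separating one form from the others}

We now look for a function which is positive for all the forms in a compact set $K$, but not for a given $\Om_0\notin K$. Its building blocks are modulated translates of $g(z)=e^{-|z|^2/2}$.

\begin{lemma}\label{overlap}
For all $\Om\in\A$ and $x\in\R^n$, we have $\|g\star_{\Om}\tau_xg\|_{\B}\le\min(1,|x|^{-1})$.
\end{lemma}

\begin{proof}
By (\ref{star}), $g\star\tau_xg=\int\varphi(c)e_c\,dc$, where
$$
\varphi(c)=(2\pi)^{-n}\int e^{-\frac12|c-b|^2-\frac12|b|^2}\,e^{-\frac i2c^T\Om b-ib\cdot x}\,db .
$$
The substitution $b=t+c/2$ gives $|\varphi(c)|=(4\pi)^{-n/2}\exp\left(-\frac14|c|^2-\frac14|x-\frac12\Om c|^2\right)$. Put ${\bf D}=\I+\frac14\Om\Om^T$ and $s=\|{\bf D}\|^{1/2}\ge1$. A second Gaussian integration yields
$$
\int|\varphi(c)|\,dc=(\det{\bf D})^{-1/2}e^{-\frac14x^T{\bf D}^{-1}x}\le s^{-1}e^{-|x|^2/(4s^2)}.
$$
The lemma follows, since $te^{-t^2/4}\le1$ for $t\ge0$.
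\end{proof}

We shall use the Cotlar-Stein lemma \cite[Lemma 18.6.5]{Hormander}: if bounded operators $A_1,\cdots,A_m$ on a Hilbert space satisfy $\sum_l\|A_jA_l^{\dagger}\|^{1/2}\le C$ and $\sum_l\|A_j^{\dagger}A_l\|^{1/2}\le C$ for every $j$, then $\|\sum_jA_j\|\le C$.

\begin{proposition}\label{resonance}
Let $K\subset\A$ be closed and symmetric, and let $\Om_0\notin K$. For every $M>0$ there is a real $h\in\Sch$ such that
$$
\|L_{\Om}(h)\|\le1\quad\text{for all }\Om\in K,\qquad\|L_{\Om_0}(h)\|>M.
$$
\end{proposition}

\begin{proof}
Choose $\delta>0$ such that $\|\Om_0\pm\Om\|\ge\delta$ for all $\Om\in K$. Fix an integer $m>n$, and put $v_j=(j,j^2,\cdots,j^n)$ for $j=1,\cdots,m$. By the Vandermonde determinant, any $n+1$ of these points are affinely independent. Since all norms on matrices are equivalent, there is $\kappa>0$ such that
\begin{equation}
\max_{1\le i\le n}|{\bf C}(v_{l_i}-v_j)|\ge\kappa\|{\bf C}\|
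\label{general}
\end{equation}
for every $n\times n$ matrix ${\bf C}$ and all distinct indices $j,l_1,\cdots,l_n$. For $\lambda>0$ we define
\begin{equation}
k_j=\lambda v_j,\qquad g_j=e_{k_j}\,\tau_{\Om_0k_j/2}\,g,\qquad s=\sum_{j=1}^mg_j\in\Sch .
\end{equation}
These functions do not depend on $\Om$. By (\ref{shift}), for every $\Om$,
\begin{equation}
g_j=e_{k_j}\star_{\Om}(\tau_{x_j^+}g)=(\tau_{x_j^-}g)\star_{\Om}e_{k_j},\qquad x_j^\pm=\tfrac12(\Om_0\pm\Om)k_j .
\label{ends}
\end{equation}

\vspace{0.2cm}\noindent
{\bf The forms in $K$.} Let $\Om\in K$ and $A_j=L_{\Om}(g_j)$. From (\ref{rep}) and (\ref{ends}),
\begin{align*}
A_jA_l^{\dagger}&=U_{\Om}(k_j)\,L_{\Om}\big(\tau_{x_j^+}g\star\tau_{x_l^+}g\big)\,U_{\Om}(k_l)^{\dagger},\\
A_j^{\dagger}A_l&=U_{\Om}(k_j)^{\dagger}\,L_{\Om}\big(\tau_{x_j^-}g\star\tau_{x_l^-}g\big)\,U_{\Om}(k_l).
\end{align*}
By Lemma \ref{overlap}, the norms of these operators are at most $\min(1,|x_j^\pm-x_l^\pm|^{-1})$, with the respective sign. Fix $j$ and a sign. By (\ref{general}), we have $|x_j^\pm-x_l^\pm|\ge\lambda\kappa\delta/2$ for all but at most $n$ values of $l$, counting $l=j$. Both Cotlar-Stein sums are thus at most $n+m(\lambda\kappa\delta/2)^{-1/2}$. For all sufficiently large $\lambda$ we conclude that
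\begin{equation}
\|L_{\Om}(s)\|\le n+1\qquad\text{for every }\Om\in K.
\label{upper}
\end{equation}

\vspace{0.2cm}\noindent
{\bf The form $\Om_0$.} For $\Om=\Om_0$ all the $x_j^-$ vanish, so that
$$
L_{\Om_0}(s)^{\dagger}=\sum_jU_{\Om_0}(-k_j)\,L_{\Om_0}(g).
$$
Let $\phi=L_{\Om_0}(g)g/\|g\|_2\in\Sch$. This function does not depend on $m$ or $\lambda$. It is not zero, because (\ref{form}) with $h=1$ gives $\int g\star g\,dz=\|g\|_2^2$. Again by (\ref{form}), $a\mapsto(\phi,U_{\Om_0}(a)\phi)$ is the Fourier transform of $\phi\star\overline\phi$, so it vanishes at infinity. Hence $\|\sum_jU_{\Om_0}(-k_j)\phi\|_2^2\to m\|\phi\|_2^2$ as $\lambda\to\infty$. For all sufficiently large $\lambda$ we obtain
\begin{equation}
\|L_{\Om_0}(s)\|\ge\tfrac12\sqrt m\,\|\phi\|_2 .
\label{lower}
\end{equation}

Choose first $m$ with $\sqrt m\,\|\phi\|_2>4(n+1)M$, and then $\lambda$ such that (\ref{upper}) and (\ref{lower}) hold. Since $L_{\Om}(\overline s)=L_{\Om}(s)^{\dagger}$, both $\re s$ and $\im s$ satisfy (\ref{upper}). One of them satisfies (\ref{lower}) with $\frac14$ in place of $\frac12$. Dividing that one by $n+1$ gives $h$.
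\end{proof}

For $M=1$, one of the functions $1\pm h$ has the positivity properties that we want, but it is not normalizable. The natural cutoff $\chi\star(1\pm h)\star\chi$ cannot be used, because it depends on $\Om$. The next lemma removes this dependence by adding a little Gaussian noise. We write $\gamma[{\bf C}]$ for the centred Gaussian probability measure with covariance matrix ${\bf C}\ge0$.

\begin{lemma}\label{cutoff}
Let $\rho>0$. There are linear maps $T^{\varepsilon}:\B\to\B$, $\varepsilon>0$, which preserve real functions and have the following properties.
\begin{enumerate}
\item[(i)] If $\|\Om\|\le\rho$ and $h$ is $\Om$-positive, then $T^{\varepsilon}h$ is $\Om$-positive.
\item[(ii)] $T^{\varepsilon}1\in\Sch$ and $T^{\varepsilon}\Sch\subset\Sch$.
\item[(iii)] $|T^{\varepsilon}h|\le\sup|h|$, and $T^{\varepsilon}h\to h$ pointwise as $\varepsilon\to0$.
\end{enumerate}
\end{lemma}

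\begin{proof}
For $\alpha=1,\cdots,n$ put $\chi_\alpha(z)=e^{-\varepsilon z_\alpha^2/2}\in\B$, and define
$$
T_\alpha h=(\chi_\alpha^2h)\,\natural\,\gamma\left[\tfrac\varepsilon2\rho^2\I\right],\qquad T^{\varepsilon}=T_n\cdots T_1.
$$
Let $\|\Om\|\le\rho$, and let $\omega\in\R^n$ be the $\alpha$-th row of $\Om$. Then $|\omega|\le\rho$ and $\omega_\alpha=0$. The frequencies of $\chi_\alpha$ lie on a line, on which the form $\Om$ vanishes. Hence (\ref{star}) gives
$$
(\chi_\alpha\star e_a\star\chi_\alpha)(z)=e_a(z)\,\chi_\alpha\left(z-\tfrac12\Om a\right)\chi_\alpha\left(z+\tfrac12\Om a\right)=e^{-\varepsilon(\omega\cdot a)^2/4}\chi_\alpha(z)^2e_a(z).
$$
Integrating in $a$, we find that $\chi_\alpha\star h\star\chi_\alpha=\chi_\alpha^2\cdot\left(h\,\natural\,\gamma[\frac\varepsilon2\omega\omega^T]\right)$. The last measure is carried by the line $\R\omega$, and $\chi_\alpha$ is invariant under translations along that line. The factor $\chi_\alpha^2$ can therefore be moved inside the convolution, and
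$$
T_\alpha h=(\chi_\alpha\star h\star\chi_\alpha)\,\natural\,\gamma\left[\tfrac\varepsilon2(\rho^2\I-\omega\omega^T)\right].
$$
Both operations on the right preserve $\Om$-positivity, which proves (i).

Each $T_\alpha$ maps $\Sch$ into itself and acts separately on the $n$ coordinates. In $T^{\varepsilon}1$, each coordinate has received one Gaussian factor and some Gaussian convolutions. So $T^{\varepsilon}1$ is a product of $n$ one-dimensional Gaussians, and (ii) follows.

Finally, let $Z_1,\cdots,Z_n$ be independent standard normal vectors, and put $Y_\alpha=\rho\sqrt{\varepsilon/2}\,(Z_\alpha+\cdots+Z_n)$. Then $T^{\varepsilon}h(z)$ is the expectation of $h(z-Y_1)\prod_\alpha\chi_\alpha(z-Y_\alpha)^2$. As $h$ is bounded and continuous, dominated convergence gives (iii).
\end{proof}

\begin{proposition}\label{separate}
Let $K\subset\A$ be compact and symmetric, and let $\Om_0\notin K$. There are a real $\sigma\in\Sch$, a function $u\in\Sch$ and a closed ball $C\subset\A$ of positive radius centred at $\Om_0$, such that $\sigma$ is $\Om$-positive for all $\Om\in K$ and
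\begin{equation}
(u,L_{\Om}(\sigma)u)\le-1\qquad\text{for all }\Om\in C.
\label{witness}
\end{equation}
\end{proposition}

\begin{proof}
Take $h$ from Proposition \ref{resonance} with $M=1$. Both functions $1\pm h$ are $\Om$-positive for all $\Om\in K$. The operator $L_{\Om_0}(h)$ is self-adjoint and has norm greater than one. After changing the sign of $h$ if necessary, we can thus find $u\in\Sch$ with $(u,L_{\Om_0}(1+h)u)=-3$.

Choose $\rho$ such that $\|\Om\|\le\rho$ on $K$, and let $\sigma=T^{\varepsilon}(1+h)$. By Lemma \ref{cutoff}, $\sigma$ lies in $\Sch$ and is $\Om$-positive for all $\Om\in K$. By (\ref{form}) and dominated convergence, $(u,L_{\Om_0}(\sigma)u)<-2$ for small $\varepsilon$. Since $(u,L_{\Om}(\sigma)u)$ is continuous in $\Om$, the ball $C$ exists.
\end{proof}

\subsection{Constructing functions with a prescribed spectrum}

It remains to exclude all the forms outside $K$ at once. In a plain mixture of the functions just obtained, one term could hide the negativity of another. We prevent this by moving the terms far apart. For a compact symmetric set $K\subset\A$, let
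\begin{equation}
\X_K=\left\{f\in\Sch\cap\N:\ K\subset\W(f)\right\},
\end{equation}
with the topology of $\Sch$.

\begin{theorem}\label{main}
Let $d\ge1$. A set $K\subset\A$ is the full spectrum of some $f\in\N$ iff it is compact and symmetric. In that case $\X_K$ is non-empty, and
$$
\left\{f\in\X_K:\ \W(f)=K\right\}
$$
is a dense $G_\delta$ subset of $\X_K$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{compact}. Let $K$ be compact and symmetric. The entries (\ref{KLM}) are jointly continuous in $(f,\Om)\in\Sch\times\A$. Hence the relation $\Om\in\W(f)$ is closed in $(\Sch\cap\N)\times\A$, and $\X_K$ is a closed subset of the Fr\'echet space $\Sch$. By Lemma \ref{gauss}, it contains all sufficiently wide Gaussians. So $\X_K$ is a non-empty completely metrizable space.

Let $\Om_0\notin K$, and let $\sigma,u,C$ be given by Proposition \ref{separate}. We claim that
$$
\mathscr O_C=\left\{f\in\X_K:\ \W(f)\cap C=\emptyset\right\}
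$$
is open and dense in $\X_K$. It is open because $C$ is compact and the relation $\Om\in\W(f)$ is closed. To prove density, fix $f\in\X_K$ and put
$$
\nu(x)=\sup_{\Om\in C}\left|(\tau_xu,L_{\Om}(f)\tau_xu)\right|=\sup_{\Om\in C}\left|\int_{\R^n}f(z)\,(u\star_{\Om}\overline u)(z-x)\,dz\right| .
$$
The functions $u\star_{\Om}\overline u$ with $\Om\in C$ form a bounded subset of $\Sch$. Therefore $\nu(x)$ decays faster than any power of $|x|$, and so does $c(x)=\nu(x)+e^{-|x|}$. On the other hand, each Schwartz seminorm of $\tau_x\sigma$ grows at most polynomially in $x$. For large $|x|$ the denominator in
\begin{equation}
f_x=\frac{f+c(x)\,\tau_x\sigma}{1+c(x)\int\sigma\,dz}
\end{equation}
is thus positive, and $f_x\to f$ in $\Sch$ as $|x|\to\infty$. Both $f$ and $\tau_x\sigma$ are $\Om$-positive for all $\Om\in K$, so $f_x\in\X_K$ by Lemma \ref{equiv}. For $\Om\in C$, however, (\ref{rep}) and (\ref{witness}) give
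$$
\big(\tau_xu,\,L_{\Om}(f+c(x)\tau_x\sigma)\,\tau_xu\big)\le\nu(x)-c(x)<0 .
$$
Hence $f_x\in\mathscr O_C$, and the claim is proved.

Each ball $C$ is disjoint from $K$, by (\ref{witness}), and the interiors of these balls cover $\A\setminus K$. Countably many of them, say $C_1,C_2,\cdots$, already cover it. The set in the statement equals $\bigcap_j\mathscr O_{C_j}$, and Baire's theorem concludes the proof.
\end{proof}

We can now say exactly how the state spaces of any family of theories intersect.

\begin{corollary}\label{venn}
Let $P$ and $P'$ be arbitrary subsets of $\A$. There is a function in $\N$ which belongs to $\F^{\Om}$ for every $\Om\in P$, and for no $\Om\in P'$, iff $P$ is bounded and $P'$ does not meet the closure of $P\cup(-P)$. The function can then be chosen in $\Sch$.

In particular, if $\Om_1,\cdots,\Om_k\in\A$ satisfy $\Om_i\ne\pm\Om_j$ for $i\ne j$, then all the $2^k$ regions into which $\F^{\Om_1},\cdots,\F^{\Om_k}$ divide $\N$ are non-empty.
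\end{corollary}

\begin{proof}
Necessity follows from Lemma \ref{compact}. For sufficiency, apply Theorem \ref{main} to the closure of $P\cup(-P)$.
\end{proof}

Theorem \ref{old1} and its extension in \cite{DP18} correspond to $k=3$, with one form equal to zero and the other two non-degenerate. The one-parameter problem is settled as well.

\begin{corollary}\label{scalar}
In every dimension, a subset of $\R$ is the NW spectrum of a Wigner measure iff it is compact, symmetric and contains $1$.
\end{corollary}

\begin{proof}
Necessity follows from Lemma \ref{compact} and the KLM theorem. Given such a set $\Lambda$, apply Theorem \ref{main} to $K=\{t\J:t\in\Lambda\}$.
\end{proof}

\begin{remark}
The admissible values of Planck's constant for a state may thus form a Cantor set, and its Wigner measure may be chosen to be non-negative or not. The three-parameter spectrum of \cite[Definition 4.9]{BDP} is the preimage of $\W(f)$ under an injective linear map $\R^3\to\A$. It can therefore be any compact symmetric subset of $\R^3$. We have no control on the rank of the density matrices provided by Theorem \ref{main}. Theorem \ref{pure} settles the case of rank one, but we do not know which spectra occur for a given higher finite rank.
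\end{remark}

\section{Appendix}

We prove here the normal form used in Proposition \ref{split}. It is a known fact about skew-Hamiltonian matrices \cite{FMMX}, and the argument is included for completeness.

\begin{lemma}\label{normal}
For every $\Om\in\A$ there are real matrices ${\bf S}$ and ${\bf B}$ such that ${\bf S}\J{\bf S}^T=\J$ and ${\bf S}\Om{\bf S}^T=\Om_{\bf B}$.
\end{lemma}

\begin{proof}
Write $[a,b]=a^T\J b$ and ${\bf A}=\J^{-1}\Om$. Then $[a,{\bf A}b]=a^T\Om b=[{\bf A}a,b]$. For every real polynomial $P$ it follows that
$$
[v,P({\bf A})v]=[P({\bf A})v,v]=-[v,P({\bf A})v].
$$
So every cyclic subspace $Z_v=\R[{\bf A}]v$ is isotropic. The primary components of ${\bf A}$ are mutually orthogonal, because their projectors are polynomials in ${\bf A}$. In particular, each of them is symplectic.

Take one component, with minimal polynomial $P^k$, where $P$ is irreducible. Choose $v,w$ in it such that $[P({\bf A})^{k-1}v,w]\ne0$. Neither $v$ nor $w$ is annihilated by $P({\bf A})^{k-1}$, so $Z_v$ and $Z_w$ both have dimension $k\deg P$. The vectors of $Z_v$ orthogonal to $Z_w$ form an invariant subspace which does not contain $P({\bf A})^{k-1}v$. Every non-zero invariant subspace of $Z_v$ contains that vector, so this subspace is zero. Thus $Z_v$ and $Z_w$ are in duality, and $Z_v\oplus Z_w$ is symplectic. Its orthogonal complement is symplectic and invariant.

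By induction on the dimension, $\R^n$ is the direct sum of two ${\bf A}$-invariant Lagrangian subspaces. The form $\Om$ vanishes on each of them. Taking as the rows of ${\bf S}$ a basis of the first, followed by the dual basis of the second, we obtain the lemma.
\end{proof}

\end{document}
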